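\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\til}{\widetilde}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\stair}{\operatorname{Stair}}
\newcommand{\SW}{\operatorname{SW}}

\title{Markov staircases without isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

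\maketitle

\begin{abstract}
Adaloglou, Brendel, Evans, Hauber and Schlenk discovered that the
symplectic embeddings of rational homology ellipsoids into $\CP^2$ are
governed by infinite staircases built from Markov numbers. We give a
short proof of their Staircase Theorem which needs neither
neck-stretching nor the uniqueness of embeddings up to isotopy. An
embedding at an inner corner of a staircase would produce a closed
symplectic 4-manifold carrying an explicit rational homology class of
area zero. A parity argument shows that this class is integral, and the
Seiberg--Witten wall-crossing formula rules it out.
\end{abstract}

\section{Introduction}

\subsection{An old tool for new staircases}

Let $Y$ be a K\"ahler surface with $b_1=0$ and $b^+=1$, and let $K$ be
its canonical class. If an integral class $A$ satisfies
$A^2-K\cdot A\geq 0$, then by Riemann--Roch and Serre duality one of $A$
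and $K-A$ is effective, and so is zero or has positive area. It has been
known since the 1990s that the conclusion about areas also holds for
symplectic 4-manifolds. This is a familiar source of obstructions to
embeddings of balls and ellipsoids, among them those in the Fibonacci
staircase of McDuff and Schlenk~\cite{McDSch}.

Adaloglou, Brendel, Evans, Hauber and Schlenk~\cite{ABEHS} showed that
the Fibonacci staircase is the first of an infinite family, in which the
ellipsoid is replaced by a rational homology ball. The purpose of this
paper is to obtain all of their staircases directly from the principle
above. We first introduce the objects in their theorem.

\subsection{Pin-ellipsoids}

We use the language of almost toric base diagrams, for which
see~\cite{Sym,ELTF}.

\begin{definition}
Let $1\leq q\leq p$ be coprime integers and put
\[
  u=(p^2,\,pq-1),\qquad v=(0,1).
\]
For $\alpha,\beta>0$ let $\Delta(\alpha,\beta)$ be the triangle with
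vertices $0$, $\alpha u$ and $\beta v$. Regard the two edges through $0$
as toric boundary, and call the third side the \emph{girdle}. Place one
node on the ray through $(p,q)$, with a branch cut running from it
to~$0$. The \emph{pin-ellipsoid} $E_{p,q}(\alpha,\beta)$ is the compact
symplectic 4-manifold with this base diagram. Its boundary is the lens
space over the girdle.
\end{definition}

\begin{remark}\label{rmk:E}
We need two standard facts about $E=E_{p,q}(\alpha,\beta)$.
\begin{itemize}
\item[(a)] Away from the branch cut, $E$ is toric. A nodal slide makes
the branch cut as short as we please and does not change $E$ up to
symplectomorphism~\cite{Sym,ELTF}.
\item[(b)] $E$ is homotopy equivalent to a circle with a 2-cell attached
by a map of degree~$p$. Thus $H^1(E;\ZZ)=0$ and $H^2(E;\ZZ)\cong\ZZ/p$.
The latter group is generated by $c_1(E)$, see \cite[Lemma~2.13]{ES}.
\end{itemize}
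\end{remark}

Give a line in $\CP^2$ area $1$. As usual, a symplectic embedding of a
compact domain is understood to extend to a slightly larger domain. The
set
\[
  \ca_{p,q}=\{(\alpha,\beta)\in\RR^2_{>0} : E_{p,q}(\alpha,\beta)
  \text{ embeds symplectically into }\CP^2\}
\]
is therefore open. It is also preserved by decreasing either coordinate.

\subsection{Markov numbers and the embedding problem}

A \emph{Markov triple} is a solution of $p_1^2+p_2^2+p_3^2=3p_1p_2p_3$
in positive integers, and its entries are \emph{Markov numbers}. The
entries of a triple are pairwise coprime and not divisible
by~$3$, see~\cite{Aig}. A \emph{companion number} of $p$ is an integer
$1\leq q\leq p$ with $q\equiv\pm3m_0m_1^{-1}\bmod p$ for some Markov
triple $(p,m_0,m_1)$. Since $m_0^2\equiv-m_1^2\bmod p$, exchanging $m_0$
and $m_1$ changes the sign.

\begin{notation}
For the rest of the paper, fix a Markov triple $(p,m_0,m_1)$ and the
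companion number $q\equiv3m_0m_1^{-1}\bmod p$. Define $m_i$ for all
$i\in\ZZ$ by $m_{i+1}=3pm_i-m_{i-1}$, and set
\[
  \alpha_i=\frac{m_{i+1}}{pm_i},\qquad \beta_i=\frac{m_i}{pm_{i+1}},
  \qquad \stair(p,q)=\bigcup_{i\in\ZZ}(0,\alpha_i)\times(0,\beta_i).
\]
We call $(\alpha_{i-1},\beta_i)$ an \emph{inner corner}. Finally, let
$\sigma_p=\frac12\bigl(3+\sqrt{9-4/p^2}\,\bigr)$.
\end{notation}

\begin{theorem}[Staircase Theorem, {\cite[Theorem 1.5.2]{ABEHS}}]
\label{thm:main}
For every Markov number $p$ and every companion number $q$ of $p$,
\[
  \ca_{p,q}\cap(0,\sigma_p)^2=\stair(p,q).
\]
\end{theorem}

\subsection{Idea of proof}

The embeddings can be read off from Vianna's base diagrams for $\CP^2$,
and for this half we follow~\cite{ABEHS}. The real task is to show that
no inner corner lies in $\ca_{p,q}$.

In~\cite{ABEHS}, a hypothetical embedding is blown up to give a closed
manifold $\til X$. If the blow-up is small, the embedding can be moved to
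a standard one by their Isotopy Theorem. An exceptional sphere is then
visible in a base diagram, as in the work of McDuff and
Siegel~\cite{McDSie}. It persists while the blow-up grows, until its area
gives a contradiction. Most of the effort goes into the Isotopy Theorem.
This requires stretching the neck, analysing the limit curves,
classifying the singular fibres of a ruling, and proving a relative form
of the Gromov--McDuff theorem. Adaloglou and Hauber~\cite{AHKatok} take
the same route to a related staircase for $S^2\times S^2$.

We keep the blow-up and the homology class $S$ of that sphere, but we
never look for the sphere. For any embedding, $S$ can be written down as
a rational class, and the Markov equation gives $S^2=K\cdot S=-1$. The
only question is whether $S$ is integral. We will see that some integral
class has the form $S+tH$, where $H$ is the rational class coming from
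the line and $pH$ is integral. Pairing with $K$ and with $pH$ shows that
$t$ is an integer. The congruence $A^2\equiv K\cdot A\bmod2$ for integral
classes then shows that $p$ divides $t$. So $S$ is integral, and the
principle recalled at the outset applies to it.

\begin{remark}
That principle, stated as Theorem~\ref{thm:SW}, is the only analytic
input to our obstruction. It rests on Seiberg--Witten theory, whereas
\cite{ABEHS} works with holomorphic spheres. We do not reprove the
Isotopy Theorem or the packing theorems of~\cite{ABEHS}.
\end{remark}

\begin{remark}
For ordinary balls and ellipsoids it is well known that purely numerical
conditions on a class suffice to give an obstruction; see for
example~\cite{McD}. Taubes' results were applied to rational blow-ups by
Khodorovskiy~\cite{Khod} and Evans--Smith~\cite{ES2}. The homology lattice
of a rational blow-up was used to obstruct Lagrangian embeddings by
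Shevchishin--Smirnov~\cite{SS}, Adaloglou~\cite{Ada} and
Adaloglou--Hauber~\cite{AH}.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:stairs} describes the shape of the staircase and
constructs the embeddings. Section~\ref{sec:blowup} computes the homology
of the blow-up and states what we need from Seiberg--Witten theory. In
Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from the
existence of the class $S$, and then construct this class.

\section{The staircase and its visible embeddings}\label{sec:stairs}

\subsection{Inner corners}

By induction, each $(p,m_i,m_{i+1})$ is a Markov triple, and $m_{i-1}$,
$m_{i+1}$ are the two roots of $x^2-3pm_ix+p^2+m_i^2$. Thus
\begin{equation}\label{eq:vieta}
  m_{i-1}+m_{i+1}=3pm_i,\qquad m_{i-1}m_{i+1}=p^2+m_i^2.
\end{equation}
As $m_{i+1}$ is coprime to $3pm_i$, the first identity shows that it is
coprime to $m_{i-1}$. The second shows that $m_im_{i+1}^{-1}\bmod p$ does
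not depend on $i$. Hence, for all $i$,
\begin{equation}\label{eq:cong}
  \gcd(m_{i-1},m_{i+1})=1,\qquad qm_{i+1}\equiv3m_i \bmod p.
\end{equation}

\begin{lemma}\label{lma:corners}
The set $\stair(p,q)$ is contained in $(0,\sigma_p)^2$. Every other point
$(\alpha,\beta)$ of this square satisfies $\alpha\geq\alpha_{i-1}$ and
$\beta\geq\beta_i$ for some $i$.
\end{lemma}

\begin{proof}
We have $\alpha_i\beta_i=p^{-2}$, and \eqref{eq:vieta} gives
$\alpha_i+\beta_{i-1}=3$ and $\alpha_i>\alpha_{i-1}$. So $\alpha_i$
strictly increases, $\beta_i$ strictly decreases, and their limits as
$i\to\pm\infty$ are roots of $x^2-3x+p^{-2}$. The larger root is
$\sigma_p$. Therefore $\alpha_i\nearrow\sigma_p$ as $i\to\infty$ and
$\beta_i\nearrow\sigma_p$ as $i\to-\infty$, which proves the first claim.

Let $(\alpha,\beta)\in(0,\sigma_p)^2\setminus\stair(p,q)$. For $i\gg0$ we
have $\alpha<\alpha_i$. For $i\ll0$ we have $\beta<\beta_i$, and hence
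$\alpha\geq\alpha_i$. So $\alpha_{i-1}\leq\alpha<\alpha_i$ for some $i$,
and then $\beta\geq\beta_i$.
\end{proof}

\subsection{Vianna triangles}

By a \emph{$(p,q)$-corner} we mean a vertex which, together with its
branch cut, is integral affine equivalent to the vertex $0$ in the
diagram of $E_{p,q}$. A shear shows that only $q\bmod p$ matters.

\begin{theorem}[Vianna \cite{Via}; see {\cite[Appendix I]{ELTF}}]
\label{thm:vianna}
For each Markov triple $(p_1,p_2,p_3)$ there is an almost toric fibration
of $\CP^2$ whose base diagram is a triangle with three nodes, one joined
to each vertex. The $k$th vertex is a $(p_k,q_k)$-corner for some $q_k$,
and the opposite edge has affine length $p_k/(p_{k+1}p_{k+2})$, with
indices modulo $3$.
\end{theorem}

\begin{corollary}\label{cor:visible}
We have $\stair(p,q)\subset\ca_{p,q}$.
\end{corollary}

\begin{proof}
Take the triangle of $(p,m_i,m_{i+1})$. The edges at its first vertex
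have affine lengths $\alpha_i$ and $\beta_i$. The matrix
$\left(\begin{smallmatrix}1-pr&p^2\\ r^2&-1-pr\end{smallmatrix}\right)$
takes the standard $(p,r)$-corner to the standard $(p,-r)$-corner and
exchanges the two edges. We may therefore assume that the first vertex is
a standard $(p,r)$-corner for some $r$, and that the other vertices are
$\alpha_i(p^2,pr-1)$ and $\beta_i(0,1)$. By the Markov equation, their
difference is
\[
  \frac{p}{m_im_{i+1}}
  \left(m_{i+1}^2,\ 1+\frac{m_{i+1}(rm_{i+1}-3m_i)}{p}\right).
\]
The factor in front is the affine length of the third edge, so the vector
after it is integral. Thus $rm_{i+1}\equiv3m_i\bmod p$, and
$r\equiv q\bmod p$ by~\eqref{eq:cong}. The triangle is therefore
equivalent to $\Delta(\alpha_i,\beta_i)$. If $\alpha<\alpha_i$ and
$\beta<\beta_i$, and all three branch cuts are made short enough, the
preimage of $\Delta(\alpha,\beta)$ is a copy of $E_{p,q}(\alpha,\beta)$.
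\end{proof}

\section{Geometry and topology of the blow-up}\label{sec:blowup}

In this section $E\subset X=\CP^2$ is the image of any symplectic
embedding of $E_{p,q}(\alpha,\beta)$, and $V$ is the closure of its
complement. We identify homology and cohomology of closed 4-manifolds by
Poincar\'e duality. Coefficients are integers unless stated otherwise.

\subsection{The blow-up}

We use a toric surgery which generalises the rational blow-up, and we
take its name from~\cite{ABEHS}. Write $\xi\wedge\eta$ for the
determinant of two vectors in the plane.

\begin{definition}
A \emph{pavilion} is a polygon
\[
  P=\{x\in\Delta(\alpha,\beta) : \rho_j\cdot x\geq\lambda_j
  \text{ for } j=1,\dots,n\},\qquad \rho_j\in\ZZ^2,\quad\lambda_j>0,
\]
in which the vertex $0$ has been replaced by $n\geq1$ consecutive edges
of positive length, disjoint from the girdle, the $j$th lying on the line
$\rho_j\cdot x=\lambda_j$. Let $\rho_0=(1,0)$ and
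$\rho_{n+1}=(1-pq,p^2)$ be the inward normals of the two old edges, and
put $\lambda_0=\lambda_{n+1}=0$. We require that
$\rho_j\wedge\rho_{j+1}=1$ for $0\leq j\leq n$. See
Figure~\ref{fig:pavilion}.
\end{definition}

The last condition gives integers $d_1,\dots,d_n$ and identities
\begin{equation}\label{eq:fan}
  \rho_{j-1}+\rho_{j+1}=d_j\rho_j,\qquad
  \rho_1\cdot v=\rho_0\wedge\rho_1=1,\qquad
  \rho_n\cdot u=\rho_n\wedge\rho_{n+1}=1.
\end{equation}
On the $j$th edge, the functions $\rho_{j\pm1}\cdot x-\lambda_{j\pm1}$
measure the affine distances to the two endpoints. Adding them, we find
that this edge has affine length
\begin{equation}\label{eq:length}
  \ell_j=d_j\lambda_j-\lambda_{j-1}-\lambda_{j+1}>0.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
  \fill[lightgray] (0,3) -- (0,2.1) -- (0.3,1.8) -- (3,1.8)
     -- (4.2,2.1) -- (6.4,3.2) -- cycle;
  \draw[very thick] (0,3) -- (0,2.1) -- (0.3,1.8) -- (3,1.8)
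     -- (4.2,2.1) -- (6.4,3.2);
  \draw[very thick,dashed] (0,3) -- (6.4,3.2) node[midway,above] {girdle};
  \draw[dotted,thick] (0,2.1) -- (0,0) -- (4.2,2.1);
  \node[left] at (0,0) {$0$};
  \node[left] at (0,3) {$\beta v$};
  \node[right] at (6.4,3.2) {$\alpha u$};
  \node[left] at (0,2.1) {$\lambda_1v$};
  \node[below right] at (4.2,2.1) {$\lambda_nu$};
  \node[below] at (1.4,1.8) {$C_k$};
  \node at (2.2,2.45) {$P$};
\end{tikzpicture}
\caption{A sketch of a pavilion. In Section~\ref{sec:proof} we use one
with a long edge, labelled $k$, and very short edges on either side of
it.}
\label{fig:pavilion}
\end{figure}

Let $W$ be the symplectic toric manifold with moment polygon $P$ and with
boundary over the girdle. By standard toric geometry \cite{Sym,ELTF}, $W$
deformation retracts onto the chain of symplectic spheres $C_1,\dots,C_n$
over the new edges. Consecutive spheres meet once positively, and the
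others are disjoint. The sphere $C_j$ has area $\ell_j$, square $-d_j$
and Chern number $2-d_j$.

\begin{definition}
Over a neighbourhood of the girdle, $W$ and $E$ are the same toric
manifold. Replacing $E$ by $W$ therefore gives a closed connected
symplectic manifold $\til X=V\cup W$, the \emph{blow-up} along $P$. We
write $\omega$ for the class of its symplectic form and $c_1$ for its
first Chern class.
\end{definition}

\subsection{Homology of the blow-up}

The computation for $V$ in the next proof can also be found
in~\cite[Section~2]{ES}.

\begin{lemma}\label{lma:lattice}
We have $H_1(\til X)=0$, and the map
\[
  H_2(\til X)\to\ZZ^n,\qquad A\mapsto(A\cdot C_1,\dots,A\cdot C_n)
\]
is onto. Its kernel is generated by $pH$, where $H$ is a rational class
with
\[
  H^2=1,\qquad\omega\cdot H=1,\qquad c_1\cdot H=3.
\]
\end{lemma}

\begin{proof}
Excision and Lefschetz duality identify both $H^k(X,E)$ and
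$H^k(\til X,W)$ with $H_{4-k}(V)$. The exact sequences of these two pairs
become
\begin{gather*}
  0\to H_2(V)\to H_2(X)\to H^2(E)\to H_1(V)\to0,\\
  0\to H_2(V)\to H_2(\til X)\to H^2(W)\to H_1(V)\to H_1(\til X)\to0.
\end{gather*}
The class $c_1(X)$ restricts to $c_1(E)$, which generates
$H^2(E)\cong\ZZ/p$ by Remark~\ref{rmk:E}(b). So the first sequence shows
that $H_1(V)=0$, and that $H_2(V)$ is generated by a class $G$ which in
$X$ is $p$ times the class of a line. The square, area and Chern number
of $G$ can be computed inside $V$, and equal $p^2$, $p$ and $3p$. Put
$H=G/p$. As $H^2(W)=\ZZ^n$, the second sequence gives the lemma.
\end{proof}

Consider a real class $A=hH-\sum_{j=1}^nt_jC_j$ and put $t_0=t_{n+1}=0$.
Then
\begin{equation}\label{eq:pair}
  A\cdot C_j=d_jt_j-t_{j-1}-t_{j+1}.
\end{equation}
Summing over $j$ and comparing with $c_1\cdot A=3h+\sum(d_j-2)t_j$, we
obtain
\begin{equation}\label{eq:chern}
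  c_1\cdot A=3h-t_1-t_n+\sum_{j=1}^nA\cdot C_j.
\end{equation}

\begin{lemma}\label{lma:omega}
We have $b^+(\til X)=1$, and
\[
  \omega=H-\sum_{j=1}^n\lambda_jC_j,\qquad
  c_1\cdot\omega>3-\alpha-\beta.
\]
\end{lemma}

\begin{proof}
The intersection matrix of $\lambda_1C_1,\dots,\lambda_nC_n$ has
non-negative entries off the diagonal. By~\eqref{eq:length} its $j$th row
sums to $-\lambda_j\ell_j<0$, so it is negative definite by diagonal
dominance. Lemma~\ref{lma:lattice} gives $b_2(\til X)=n+1$. Hence
$H,C_1,\dots,C_n$ is a basis over $\RR$, and $b^+=1$.

By \eqref{eq:length} and \eqref{eq:pair}, the two sides of the formula
for $\omega$ have the same pairings with this basis. Since the girdle
misses the new edges, $\lambda_1<\rho_1\cdot\beta v=\beta$ and
$\lambda_n<\rho_n\cdot\alpha u=\alpha$. Now \eqref{eq:chern} gives
$c_1\cdot\omega=3-\lambda_1-\lambda_n+\sum\ell_j>3-\alpha-\beta$.
\end{proof}

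\subsection{Wall-crossing}

\begin{theorem}[Taubes, Kronheimer--Mrowka, Li--Liu]\label{thm:SW}
Let $(Y,\omega)$ be a closed connected symplectic 4-manifold with $b_1=0$
and $b^+=1$, and let $K=-c_1(Y)$. If $A\in H^2(Y;\ZZ)$ satisfies
$A^2-K\cdot A\geq0$, then at least one of the classes $A$ and $K-A$ is
zero or has positive symplectic area.
\end{theorem}

This is the combination of three facts about the two Seiberg--Witten
invariants $\SW_\pm(A)$ of the canonical spin$^c$ structure twisted by
$A$, where $\SW_-$ belongs to the symplectic chamber.
\begin{itemize}
\item Wall-crossing \cite{KM,LLwall}: if $A^2-K\cdot A\geq0$, then
$\SW_-(A)-\SW_+(A)=\pm1$.
\item Symmetry \cite{Wit}: $\SW_+(A)=\pm\SW_-(K-A)$.
\item Taubes' constraint \cite{Tau}: if $\SW_-(B)\neq0$, then $B=0$ or
$\omega\cdot B>0$.
\end{itemize}
They are collected, for $b^+=1$, in Lemma~3.3(1), Lemma~2.3 and
Theorem~2.9(1) of~\cite{LL}.

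\section{Obstructing the inner corners}\label{sec:proof}

\subsection{Goal}

The obstruction comes from the following statement, which we prove in
Section~\ref{ss:class}.

\begin{proposition}\label{prp:class}
Suppose that $E_{p,q}(\alpha,\beta)$ is symplectically embedded in
$\CP^2$, where $\alpha>\alpha_{i-1}$ and $\beta>\beta_i$ for some $i$.
Then the blow-up along a suitable pavilion carries a class
$S\in H_2(\til X;\ZZ)$ with
\[
  S^2=-1,\qquad c_1\cdot S=1,\qquad\omega\cdot S=0.
\]
\end{proposition}

\subsection{Proof of the Staircase Theorem (Theorem \ref{thm:main})}

By Lemma~\ref{lma:corners} and Corollary~\ref{cor:visible}, it remains to
show that no inner corner $(\alpha_{i-1},\beta_i)$ lies in $\ca_{p,q}$.
Suppose that one does. By~\eqref{eq:vieta},
\[
  \alpha_{i-1}+\beta_i
  =\frac{m_i(m_{i-1}+m_{i+1})}{p\,m_{i-1}m_{i+1}}
  =\frac{3m_i^2}{p^2+m_i^2}<3.
\]
As $\ca_{p,q}$ is open, it contains a point $(\alpha,\beta)$ with
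$\alpha>\alpha_{i-1}$, $\beta>\beta_i$ and $\alpha+\beta<3$. Take $\til X$
and $S$ from Proposition~\ref{prp:class}, and let $K=-c_1$. By
Lemmas~\ref{lma:lattice} and~\ref{lma:omega}, $\til X$ has $b_1=0$,
$b^+=1$ and $\omega\cdot K<0$.

Now $S^2-K\cdot S=0$. The class $S$ is nonzero and has area zero, while
$K-S$ has negative area. This contradicts Theorem~\ref{thm:SW}. \qed

\subsection{Proof of Proposition \ref{prp:class}}\label{ss:class}

Abbreviate $(m_{i-1},m_i,m_{i+1})$ to $(m_-,m,m_+)$.

\textbf{Step 1: The pavilion.} As in \cite[Section~5.3]{ABEHS}, the main
cut is parallel to the girdle of $\Delta(\alpha_{i-1},\beta_i)$. The
vector
\[
  \rho=\left(\frac{3m-qm_+}{p},\ m_+\right)
\]
is integral by \eqref{eq:cong}. We have $\rho\cdot u=3pm-m_+=m_-$ and
$\rho\cdot v=m_+$. These numbers are coprime, so $\rho$ is primitive. The
line $\rho\cdot x=m/p$ passes through $\alpha_{i-1}u$ and $\beta_iv$, so
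it misses the girdle of $\Delta(\alpha,\beta)$. Cut off the vertex $0$
along this line.

We resolve the two new vertices in the usual way. Suppose that the
primitive inward normals $\xi,\eta$ at such a vertex have
$\xi\wedge\eta=d>1$. We can choose $\zeta\in\ZZ^2$ with
$\xi\wedge\zeta=1$ and $\eta=d\zeta-e\xi$, where $0<e<d$. A very small
cut with inward normal $\zeta$ replaces the vertex by two vertices, of
determinants $1$ and $e$. After finitely many such cuts we have a
pavilion in which, for some $1\leq k\leq n$,
\[
  \rho_k=\rho,\qquad\lambda_k=m/p.
\]

\textbf{Step 2: The class.} For $0\leq j\leq n+1$ put
\[
  s_j=\begin{cases}
    m_-\,(\rho_j\cdot v)/p^2 & \text{if } j\leq k,\\
    m_+\,(\rho_j\cdot u)/p^2 & \text{if } j\geq k.
  \end{cases}
\]
Both lines give $s_k=m_-m_+/p^2$. Moreover $s_0=s_{n+1}=0$, and
\eqref{eq:fan} gives $s_1=m_-/p^2$ and $s_n=m_+/p^2$. Define the rational
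class
\[
  S=\frac mp\,H-\sum_{j=1}^ns_jC_j.
\]
If $j\neq k$, then $s_{j-1},s_j,s_{j+1}$ are the values of a single
linear function on $\rho_{j-1},\rho_j,\rho_{j+1}$. So $S\cdot C_j=0$ by
\eqref{eq:fan} and \eqref{eq:pair}. For $j=k$ the same equations give
\[
  S\cdot C_k=\rho_{k+1}\cdot\frac{m_-v-m_+u}{p^2}
  =\rho_{k+1}\cdot\left(-m_+,\ \frac{3m-qm_+}{p}\right)
  =\rho_k\wedge\rho_{k+1}=1.
\]
Using \eqref{eq:vieta}, \eqref{eq:chern} and Lemma~\ref{lma:omega}, we
conclude that
\begin{align*}
  S^2&=\frac{m^2}{p^2}-s_k=\frac{m^2-m_-m_+}{p^2}=-1,\\
  c_1\cdot S&=\frac{3m}{p}-\frac{m_-+m_+}{p^2}+1=1,\\
  \omega\cdot S&=\frac mp-\lambda_k=0.
\end{align*}

\textbf{Step 3: Integrality.} By Lemma~\ref{lma:lattice} there is an
integral class $A$ with $A\cdot C_j=S\cdot C_j$ for all $j$, and then
$A=S+tH$ for some rational number $t$. The numbers
\[
  A\cdot pH=m+pt\qquad\text{and}\qquad c_1\cdot A=1+3t
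\]
are integers. Since $3\nmid p$, it follows that $t\in\ZZ$. The class
$c_1$ reduces to $w_2$ modulo $2$, so by Wu's formula
\[
  A^2+c_1\cdot A=\frac{2tm}{p}+t(t+3)
\]
is an even integer. As $t(t+3)$ is even, $p$ divides $tm$. But
$\gcd(p,m)=1$, so $p$ divides $t$. Hence $S=A-(t/p)\,pH$ is integral.
\qed

\begin{example}
Let $(p,q)=(5,1)$ and $(m_-,m,m_+)=(2,1,13)$, so that the inner corner is
$(\frac1{10},\frac1{65})$. The new normals are $(0,1)$, $(-1,7)$,
$(-2,13)$ and $(-3,19)$, with $(d_1,\dots,d_4)=(7,2,2,2)$ and $k=3$. The
obstructing class is
\[
  S=\tfrac15H-\tfrac1{25}\,(2C_1+14C_2+26C_3+13C_4).
\]
\end{example}

\end{document}
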